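\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CC}{{\mathcal C}}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Maximal invariant sets of linear torus maps]
{The measure of the maximal invariant set for linear torus maps with real coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we study the Lebesgue measure of the maximal invariant set of the map $p\mapsto Mp \pmod 1$ on the $m$-torus, where $M$ is real and $|\det M|=1$. Every integer characteristic polynomial gives an open set of matrices in a conjugacy class for which the measure is positive. For parabolic maps this gives an open region of positive parameters, rational or not, in which the measure is found exactly. In the other direction, for a typical conjugate of a matrix with an expanding direction, positive measure forces all eigenvalues to be algebraic integers. Hence the measure is zero for almost every hyperbolic $M$ when $m=2$, and for almost every $M$ when $m\ge3$.
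\end{abstract}

\maketitle

\section{Introduction}
\label{sec_int}

A discontinuous map may preserve volume on each of its pieces and still lose volume, because the images of the pieces can overlap. What survives is the maximal invariant set, and it is usually hard to tell whether this set has positive measure. For linear maps of the 2-torus the question has been studied mainly for the parabolic matrices
$$
M_{A,\alpha}=\begin{pmatrix}1+A & A/\alpha\\ -\alpha A & 1-A\end{pmatrix}.
$$
In \cite{ZN} the measure is conjectured to be positive for rational $\alpha$ and zero for irrational $\alpha$. In \cite{AFNZ} it is proved to be positive when $A$ and $\alpha$ are both rational, and it is computed for $0<A\le1$, $-1\le\alpha<0$ and on the segment $A=1$, $0<\alpha\le1$; measure zero is there expected to be common for $A,\alpha>0$. In \cite{FA} Fu and Ashwin extend positivity to every rational $\alpha$ and leave irrational $\alpha$ open. They also give codings for hyperbolic maps and for maps of the $m$-torus, without results on the measure in those cases.

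In this paper we take up the question for the class
\begin{equation}\label{eq_map}
f(p)=Mp \pmod 1,\qquad p\in X=[0,1)^m,
\end{equation}
where $m\ge2$ and $M$ is a real matrix with $|\det M|=1$. We write $X^+=\bigcap_{n\ge0}f^n(X)$ for the maximal invariant set and $\ell$ for Lebesgue measure. We show that the arithmetic of the eigenvalues decides whether positive measure can persist when the eigen-directions are varied.

In Section~\ref{sec_integer} the characteristic polynomial has integer coefficients, as it does for parabolic maps. In every dimension we obtain $\ell(X^+)>0$ on an open set of matrices with that polynomial, so no rationality of the eigen-directions is needed (Proposition~\ref{prop_open}). In the parabolic family we prove that
$$
\ell(X^+)=\alpha A\qquad\mbox{for all }\ 0<\alpha\le 1,\quad 1\le A\le\frac{2}{1+\alpha},
$$
and we identify the dynamics on $X^+$ (Proposition~\ref{prop_parabolic}). Thus the question of \cite{FA} has a positive answer, and the conjecture of \cite{ZN} fails, for all irrational $\alpha$ in an open region with $A,\alpha>0$.

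In Section~\ref{sec_expanding} the matrix has an eigenvalue of modulus greater than one. Under a transversality condition, we show that $\ell(X^+)>0$ forces an exact relation between two admissible words (Proposition~\ref{prop_match}). For a typical matrix in a conjugacy class, this relation makes every eigenvalue an algebraic integer. It follows that $\ell(X^+)=0$ for almost every hyperbolic $M$ when $m=2$, and for almost every $M$ when $m\ge3$ (Proposition~\ref{prop_typical}).

In \cite{AFNZ} positivity for rational maps comes from a rotation factor. In \cite{GT} invariant sets of sigma-delta modulators are shown to tile with finite multiplicity over a skew translation, and in \cite{Volk} a similar factor is used for piecewise translations. Section~\ref{sec_integer} uses this idea. What we add is that it applies to open sets of maps (\ref{eq_map}), and a proof that the multiplicity is one for our planar maps.

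In \cite{ST} dimension and invertibility are studied for piecewise hyperbolic maps with overlaps, and in \cite{Persson} absolutely continuous invariant measures are obtained for some area-expanding families. The volume-preserving case is the critical one. It resembles that of self-similar sets whose similarity dimension equals the dimension of the space, where positive measure implies separation \cite{BG,Schief} and can imply rationality of the digits \cite{Kenyon,LW}. The counting of neighbours in Section~\ref{sec_expanding} is adapted from \cite{BG,Schief}. Here the pieces have no lower bound on their size, so the count has to be made on average. To our knowledge the results of that section are new.

\section{Partition and coding for linear maps on the $m$-torus}
\label{sec_coding}

Let $X^\circ=(0,1)^m$ and let $e_1,\dots,e_m$ be the standard basis. As in \cite{FA}, we code a point by its digit $w(p)=\lfloor Mp\rfloor\in\Z^m$, so that $f(p)=Mp-w(p)$. Only finitely many digits occur. For a word $w_0\cdots w_{n-1}$ put
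$$
g_j(p)=M^j\Bigl(p-\sum_{k=1}^{j}M^{-k}w_{k-1}\Bigr),\qquad 0\le j\le n .
$$
The {\em cell} of the word is the open convex polytope
$$
C=\{p:\ g_j(p)\in X^\circ \mbox{ for } 0\le j\le n\}.
$$
We call the word {\em admissible} if $C\neq\emptyset$, and write $\CC_n$ for the set of nonempty cells of words of length $n$. These cells are disjoint and cover $X$ up to a null set. Each of their facets is normal to a row of one of $I,M,\dots,M^n$.

On $C$ the map $f^n$ agrees with $g_C=g_n$, which is an affine map of all of $\R^m$. If $C'\in\CC_n$ has the word $w_0'\cdots w'_{n-1}$, then
\begin{equation}\label{eq_xi}
g_C^{-1}g_{C'}(p)=p-\xi(C,C'),\qquad
\xi(C,C')=\sum_{k=1}^nM^{-k}(w'_{k-1}-w_{k-1}).
\end{equation}

Since $f$ is finite-to-one, $X^+$ is the set of points having an infinite backward orbit, and $f(X^+)=X^+$. Since $|\det M|=1$,
$$
\int_{X^+}\#\bigl(f^{-1}(q)\cap X^+\bigr)\,dq=\ell(X^+),
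$$
so almost every point of $X^+$ has exactly one preimage in $X^+$. Let $N$ be the null set consisting of the other points of $X^+$ and of $X\setminus X^\circ$. Images and preimages of null sets are null. Removing all the sets $f^{-j}(f^kN)$, $j,k\ge0$, from $X^+$, we obtain a Borel set
$$
S\subset X^+\cap X^\circ,\qquad \ell(X^+\setminus S)=0,
$$
on which $f$ is a measure-preserving bijection. For $p\in S$, $f^{-j}p$ will mean the preimage in $S$. For each $n$, the sets $g_C(S\cap C)$, $C\in\CC_n$, form a partition of $S$.

Every invariant probability measure is carried by $X^+$. So $f$ has an absolutely continuous one if and only if $\ell(X^+)>0$.

\section{Linear torus maps with integer characteristic polynomial}
\label{sec_integer}

Suppose that the characteristic polynomial of $M$ has integer coefficients, that $e_1$ is a cyclic vector for $M$, and that for some $w_*\in\Z^m$
\begin{equation}\label{eq_line}
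w(p)\in w_*+\Z e_1\qquad\mbox{for all }p\in X^\circ .
\end{equation}
Then $\Gamma=\Z e_1+\Z Me_1+\cdots+\Z M^{m-1}e_1$ is a lattice, and $M\Gamma=\Gamma$ by the Cayley--Hamilton theorem. So $F(z)=Mz-w_*$ is a measure-preserving bijection of the torus $\T_\Gamma=\R^m/\Gamma$. The projection $\pi:\R^m\to\T_\Gamma$ satisfies $\pi f=F\pi$ on $X^\circ$.

\begin{proposition}\label{prop_factor}
Under these assumptions, $\ell(X^+)\ge\ell(\pi X^+)=\ell(\pi X)>0$.
\end{proposition}

\begin{proof}
By induction, $\pi(f^nX)$ agrees with $F^n(\pi X)$ up to a null set, so it has measure $\ell(\pi X)$. These sets decrease, and their intersection is $\pi X^+$ because $\pi$ is finite-to-one on $X$. Finally, $\pi$ does not increase measure.
\end{proof}

\begin{proposition}\label{prop_open}
Let $\chi\in\Z[T]$ be monic of degree $m\ge2$ with $\chi(0)=\pm1$, and let $M_0$ be its companion matrix. Then $\ell(X^+)>0$ for $M=GM_0G^{-1}$, for all $G$ in a nonempty open subset of $GL_m(\R)$.
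\end{proposition}

\begin{proof}
Suppose that rows $2,\dots,m$ of $M$ have positive entries with row sums less than $1$, and that $e_1$ is cyclic. Then (\ref{eq_line}) holds with $w_*=0$. These conditions are open, so it suffices to find one such matrix with characteristic polynomial $\chi$; having a cyclic vector, it will be conjugate to $M_0$.

Consider matrices $B$ with first row zero. The vector $e_1$ is cyclic for the lower shift matrix, hence for all $B$ outside a proper algebraic subset. Choose such a $B$ with rows $2,\dots,m$ as above. For any row vector $k$, the vector $e_1$ is also cyclic for $M=B+e_1k$, and
$$
\det(TI-M)=\det(TI-B)-k\,{\rm adj}(TI-B)\,e_1 .
$$
The last term is a polynomial of degree less than $m$ that depends linearly on $k$. It vanishes only for $k=0$, since $k(TI-B)^{-1}e_1=\sum_{j\ge0}T^{-j-1}kB^je_1$. So every such polynomial occurs, and $k$ can be chosen to give $\chi$.
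\end{proof}

Taking $\chi=(T-1)^m$ gives open sets of unipotent matrices with $\ell(X^+)>0$ in every dimension.

\subsection{The cases for $m=2$}

In the plane the measure can be found exactly. We write $M=(a,b;c,d)$ and $p=(x,y)$.

\begin{proposition}\label{prop_exact}
Suppose that $M$ has integer trace and real eigenvalues, that $M^2\ne I$, and that
$$
cd\ge0,\qquad 0<|c|\le 1-|d| .
$$
Then $\ell(X^+)=|c|$, and $\pi$ is a measure isomorphism between $f$ on $X^+$ and $F$ on $\T_\Gamma$. Almost every orbit in $X$ enters $X^+$ after finitely many steps.
\end{proposition}

\begin{proof}
On $X^\circ$ the number $\lfloor cx+dy\rfloor$ is $0$ if $c>0$ and $-1$ if $c<0$, so (\ref{eq_line}) holds. The lattice $\Gamma=\Z(1,0)+\Z(a,c)$ has the fundamental domain $[0,1)\times[0,|c|)\subset X$. By Proposition~\ref{prop_factor}, $\pi S$ has full measure $|c|$ in $\T_\Gamma$.

We first note that, for almost every $z\in\T_\Gamma$, the closure of the forward $F^2$-orbit of $z$ is either
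\begin{itemize}
\item[(i)] the whole torus, or
\item[(ii)] a finite union of circles, in a direction fixed pointwise by $M^2$, that contains no periodic point.
\end{itemize}
If $M$ is hyperbolic, (i) holds by ergodicity. Otherwise $M^2$ is unipotent, and in a suitable basis of $\Gamma$ we have $F^2(\theta,\phi)=(\theta+\omega,\phi+j\theta+\omega')$ with $j\in\Z\setminus\{0\}$. For irrational $\omega$ this map is minimal \cite{Furstenberg}. For rational $\omega$, a power of it rotates all but countably many of the circles $\theta={\rm const}$ by an irrational angle, which gives (ii). Call $z$ {\em good} if (i) or (ii) holds for every $F^nz$, $n\ge0$.

Let $p,p'$ have forward orbits in $X^\circ$, and suppose $\pi p=\pi p'$ is good. We claim that $f^np=f^np'$ for some $n$. This will prove the proposition: $\pi$ is then injective on a full-measure subset of $S$, and almost every orbit merges with an orbit in $S$.

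Suppose the orbits never merge. Their differences are nonzero elements of $\Gamma$, so
$$
f^np'-f^np=(\eta_n,ck_n),\qquad |\eta_n|<1,\quad k_n\in\Z .
$$
Here $k_n\neq0$, since otherwise $\eta_n$ would be a nonzero integer. The second digit is constant, so $k_{n+1}=dk_n+\eta_n$. Hence $|k_{n+1}|\le|k_n|$. After discarding finitely many iterates, $|k_n|$ is a constant $k\ge1$. The inequality $|k_{n+1}-dk_n|<1$ now gives $d\ne0$ and $k_{n+1}=\sigma k_n$, where $\sigma$ is the sign of $d$. Therefore
$$
\eta_n=(\sigma-d)k_n,\qquad |\eta_n|=\epsilon:=(1-|d|)k>0 .
$$
So the $x$-coordinate of $f^np$ lies in an interval $U_n$, equal to $[0,1-\epsilon]$ or $[\epsilon,1]$, that depends only on the parity of $n$.

The integer translates of $U_n$ are separated by gaps of length $\epsilon$. Thus the digits used along the even iterates of $p$, and those used along the odd iterates, extend to locally constant functions on the closures of these two sets. Let $Y$ be the closure of $\{f^{2n}p:n\ge0\}$. We obtain a continuous map $h:Y\to Y$ with $\pi h=F^2\pi$, such that on every connected subset of $Y$ the map $h^n$ is affine with linear part $M^{2n}$. Also $\pi Y$ is the closure of the $F^2$-orbit of $\pi p$.

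In case (i), $Y+\Gamma=\R^2$, so $Y$ contains a disc by Baire's theorem. Its images under $h^n$ have unbounded diameter, which is impossible.

In case (ii), $Y$ lies on finitely many parallel lines, and it contains a segment by Baire's theorem. Finitely many components of $Y$ have maximal length, and $h$ translates each of these onto one of them. Some power of $h$ therefore fixes one of them pointwise. This gives a periodic point in $\pi Y$, which is again impossible.
\end{proof}

\subsection{The parabolic cases}

For $M=M_{A,\alpha}$ we have $(c,d)=(-\alpha A,1-A)$. When $\alpha<0$, Proposition~\ref{prop_exact} recovers the formula of \cite{AFNZ} for $0<A\le1$, $-1\le\alpha<0$. When $\alpha>0$, it gives the following.

\begin{proposition}\label{prop_parabolic}
Let $0<\alpha\le1$ and $1\le A\le 2/(1+\alpha)$. Then $\ell(X^+)=\alpha A$, and $f$ on $X^+$ is isomorphic to the skew translation
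\begin{equation}\label{eq_skew}
(\theta,\phi)\mapsto\Bigl(\theta+\frac1\alpha,\ \phi+\theta-\frac1{\alpha A}\Bigr)\pmod 1 .
\end{equation}
If $\alpha$ is irrational, normalized area on $X^+$ is ergodic, and almost every orbit in $X$ is equidistributed with respect to it.
\end{proposition}

\begin{proof}
The hypotheses say that $c<0$, $d\le0$ and $|c|+|d|\le1$, so Proposition~\ref{prop_exact} applies with $w_*=-e_2$. Put $v=(A,-\alpha A)$. Then $Me_1=e_1+v$, $Mv=v$ and $e_2=\alpha^{-1}e_1-(\alpha A)^{-1}v$. In the basis $e_1,v$ of $\Gamma$, the map $F$ is (\ref{eq_skew}). It is ergodic for irrational $\alpha$ \cite{Furstenberg}. The last statement follows from Birkhoff's theorem, since almost every orbit enters $X^+$.
\end{proof}

Interchanging $x$ and $y$ replaces $(A,\alpha)$ by $(-A,1/\alpha)$. So also $\ell(X^+)=|A|/\alpha$ for $\alpha\ge1$ and $-2\alpha/(1+\alpha)\le A\le-1$. In particular, every irrational $\alpha>0$ has a whole interval of $A$ with positive measure. For $A=3/2$ and $\alpha=1/3,\,1/5$ the formula gives $1/2$ and $3/10$; the numerical values in \cite[Table~1]{AFNZ} are $0.505$ and $0.303$.

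\section{Linear torus maps with an expanding direction}
\label{sec_expanding}

Let $E^u,E^c,E^s$ be the invariant subspaces of $M$ for the eigenvalues of modulus greater than, equal to and less than $1$. In this section $E^u\ne0$, and hence $E^s\ne0$. Let $\Delta>1$ be the factor by which $M$ multiplies volume in $E^u$; the factor for $E^s$ is $1/\Delta$. Fix $\rho<1$ with
$$
\|M^n|_{E^s}\|+\|M^{-n}|_{E^u}\|\le K\rho^n,\qquad n\ge0 .
$$
The letter $K$ denotes constants, which may change from line to line but do not depend on lengths of words or on the small parameters $r,\delta$.

We call $M$ {\em transverse} if
\begin{itemize}
\item[(T1)] neither $E^u$ nor $E^s$ lies in a coordinate hyperplane;
\item[(T2)] no row of any $M^n$, $n\ge1$, has only one nonzero entry.
\end{itemize}
Condition (T2) then holds for $M^{-n}$ too: if row $i$ of $M^{-n}$ is a multiple of $e_l^T$, then row $l$ of $M^n$ is a multiple of $e_i^T$.

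The plan is to show that $S$, if it has positive measure, reaches a face of the cube. Under iteration, the gap opened behind that face must be filled by the image of another cell, and this can only come from the opposite face.

\subsection{Counting admissible words}

The first estimate is a form of Buzzi's entropy bound \cite{Buzzi}. We include the short proof.

\begin{proposition}\label{prop_count}
For every $\kappa>1$ there is $K$ such that $\#\CC_n\le K(\kappa\Delta)^n$ for all $n$.
\end{proposition}

\begin{proof}
Fix $k\ge1$. The hyperplanes through a point $z$ that are normal to the rows of $I,M,\dots,M^k$ cut $\R^m$ into at most $(m(k+1)+1)^m$ chambers. Each cell of $\CC_k$ with $z$ in its closure fills at least one chamber near $z$, and the cells are disjoint. By compactness there is $\delta>0$ such that every ball $B$ of radius $\delta$ meets at most $(m(k+1)+1)^m$ cells of $\CC_k$.

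The norm of $M^k$ on $E^c\oplus E^s$ is at most $Kk^m$. So the $\delta$-neighbourhood of $M^kB$ has volume at most $Kk^{m^2}\Delta^k\delta^m$, and $M^kB$ can be covered by $Kk^{m^2}\Delta^k$ balls of radius $\delta$.

Let $b_j$ be the largest number of cells of $\CC_{jk}$ that meet one such ball. A cell of $\CC_{(j+1)k}$ meeting $B$ is determined by a cell $C\in\CC_k$ meeting $B$ and a cell of $\CC_{jk}$ meeting $g_C(B)$. Hence $b_{j+1}\le P(k)\Delta^kb_j$ for a fixed polynomial $P$. Choose $k$ with $P(k)\le\kappa^k$. The result follows, since $X$ is covered by finitely many balls and $\#\CC_n$ is nondecreasing.
\end{proof}

\begin{proposition}\label{prop_sum}
Let $M$ be transverse, $v\in E^s$ and $J=[-1,1]v$. Then the sums $Z_n=\sum_{C\in\CC_n}\ell(C+J)$ are bounded.
\end{proposition}

\begin{proof}
A cell $C\in\CC_n$ contains at most $K$ cells $C'\in\CC_{n+1}$, and $C'+J\subset C+J$ for each. Let $R_C$ be the set of points that lie in $C'+J$ for two different such $C'$. Then
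$$
Z_{n+1}-Z_n\le K\sum_{C\in\CC_n}\ell(R_C).
$$
If $z\in R_C$, the segment $Mg_C(z+J)$ meets two different open unit cubes of the integer grid. So $Mg_C(z)$ is within $K\rho^n$ of a hyperplane $x_i\in\Z$.

The sets $Mg_C(C+J)$ lie in a fixed bounded set, so only boundedly many of these hyperplanes matter. The projection of $Mg_C(C+J)$ to $E^s$ has volume at most $K\Delta^{-n}$, because $C+J$ has bounded diameter. By (T1), in each translate of $E^u$ the part of the fixed bounded set within $K\rho^n$ of such a hyperplane has volume at most $K\rho^n$. Fubini's theorem gives $\ell(R_C)\le K\rho^n\Delta^{-n}$.

By Proposition~\ref{prop_count}, $Z_{n+1}-Z_n\le K(\kappa\rho)^n$. We take $\kappa<1/\rho$.
\end{proof}

\subsection{Stable and unstable segments}

We shall use repeatedly that, for every $j\in\Z$ and $\epsilon>0$,
\begin{equation}\label{eq_near}
\ell\{p\in S:\ {\rm dist}(f^jp,\partial X)\le\epsilon\}\le K\epsilon ,
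\end{equation}
with $K$ independent of $j$, because $f$ preserves $\ell$ on $S$.

\begin{proposition}\label{prop_fill}
Let $M$ be transverse and $v\in E^s$. For almost every $p\in S$ there is $n\ge1$ such that $f^np+tM^nv\in S$ for almost every $t\in[-1,1]$.
\end{proposition}

\begin{proof}
Put $p_n(t)=f^np+tM^nv$ and $D_n=\{t\in[-1,1]:p_n(t)\in S\}$. By (\ref{eq_near}) and the Borel--Cantelli lemma, for almost every $p\in S$ there is $n_0$ such that $p_n([-1,1])\subset X^\circ$ for $n\ge n_0$. For these $n$ we have $f(p_n(t))=p_{n+1}(t)$, so $D_n\subset D_{n+1}$. Moreover
$$
\int_S\bigl(2-|D_n|\bigr)\,dp=\int_{-1}^1\ell\bigl(S\setminus(S-tM^nv)\bigr)\,dt\longrightarrow0
$$
by continuity of translation in $L^1$. Hence $|D_n|\to2$ for almost every $p$. It remains to show that $D_n$ is eventually constant.

Let $W_n(p)$ be the set of words of those $C\in\CC_n$ for which $g_C(C)$ meets $p_n([-1,1])$. The condition is that $f^np\in g_C(C+J)$. So $\int_S\#W_n(p)\,dp\le Z_n$, and by Proposition~\ref{prop_sum} and Fatou's lemma, $\liminf\#W_n(p)<\infty$ almost everywhere.

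For $n\ge n_0$, appending the digit $w(f^np)$ maps $W_n(p)$ injectively into $W_{n+1}(p)$. Thus $\#W_n(p)$ is nondecreasing, and so it is constant from some $n_1\ge n_0$ on. For $n\ge n_1$, every word of $W_{n+1}(p)$ then ends in $w(f^np)$.

Let $n\ge n_1$ and $t\in D_{n+1}$. The backward orbit of $p_{n+1}(t)$ in $S$ defines a word of $W_{n+1}(p)$. So the preimage of this point in $S$ is
$$
M^{-1}\bigl(p_{n+1}(t)+w(f^np)\bigr)=p_n(t).
$$
Hence $D_{n+1}=D_n$.
\end{proof}

\begin{proposition}\label{prop_cuts}
Let $M$ be transverse, $u\in E^u$ and $v\in E^s$. Let $H$ be a hyperplane $x_i={\rm const}$, and $H_r$ its $r$-neighbourhood. As $r\to0$, each of the following sets has measure $o(r)$:
\begin{itemize}
\item[(a)] the set of $p\in S\cap H_r$ with $p+ru\in X\setminus X^+$;
\item[(b)] the set of $p\in S\cap H_r$ with $f^jp+tM^jv\notin X^\circ$ for some $j\ge1$, $|t|\le r$.
\end{itemize}
\end{proposition}

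\begin{proof}
If $f^{-j}p+rM^{-j}u\in X$ for all $j\ge0$, these points form a backward orbit of $p+ru$, and so $p+ru\in X^+$. Therefore, in both (a) and (b), there is an integer $j\ne0$ with ${\rm dist}(f^jp,\partial X)\le Kr\rho^{|j|}$.

Fix $n$. By (\ref{eq_near}), the values $|j|>n$ account for measure at most $Kr\rho^n$. If $0<|j|\le n$, then $p$ lies within $O(r)$ of one of finitely many hyperplanes normal to rows of $M^j$. By (T2) none of them is parallel to $H$, so these values account for measure $O(r^2)$ in $X\cap H_r$. Divide by $r$, let $r\to0$, and then let $n\to\infty$.
\end{proof}

\subsection{A necessary condition for positive measure}

\begin{proposition}\label{prop_match}
Let $M$ be transverse and $\ell(X^+)>0$. Then there are $n\ge1$ and $C,C'\in\CC_n$ such that some coordinate of $\xi(C,C')$ equals $1$. In particular, for some $i$ and some $z_1,\dots,z_n\in\Z^m$,
\begin{equation}\label{eq_match}
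e_i^T\bigl(M^{-1}z_1+\cdots+M^{-n}z_n\bigr)=1 .
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: $S$ reaches a face.} Fix $u_0\in E^u\setminus\{0\}$. For $p\in S$ and $j\ge0$, let $t_j>0$ be the time at which the ray $f^{-j}p+tM^{-j}u_0$ leaves $X^\circ$. For almost every $p$, (\ref{eq_near}) and the Borel--Cantelli lemma give ${\rm dist}(f^{-j}p,\partial X)\ge\rho^{j/2}$ for large $j$. So $t_j\to\infty$, and $\min_jt_j$ is attained at some $j$. For this $j$ and $0\le t<t_j$, the points $f^{-k}p+tM^{-k}u_0$, $k\ge j$, form a backward orbit. Thus the ray stays in $X^+$ until it meets $\partial X$.

On a set of $p$ of positive measure, the index $j$ and the facet $L$ of $X$ that is met are the same, and $t_j$ is bounded below. Let $u\in E^u$ be the multiple of $M^{-j}u_0$ whose component along the inward unit normal of $L$ is $1$. By Fubini's theorem there are $\delta>0$ and a measurable set $E\subset L$, of $(m-1)$-dimensional measure $|E|>0$, such that
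$$
E+(0,\delta)u\subset S\quad\mbox{up to a null set}.
$$
We may take $E$ at positive distance from the other facets.

By (T1) we can choose $v\in E^s$ whose inward normal component is also $1$. For any measurable $E'\subset L$, the sets $E'+(0,r)u$ and $E'+(0,r)v$ both have measure $r|E'|$. Their symmetric difference has measure
\begin{equation}\label{eq_collar}
\int_0^r\bigl|E'\,\triangle\,(E'+t(v-u))\bigr|\,dt=o(r).
\end{equation}
The same holds with $(-r,0)$ in place of $(0,r)$.

{\em Step 2: the gap behind the face is filled.} By (\ref{eq_collar}), $E+(0,r)v$ lies in $S$ up to measure $o(r)$. By Proposition~\ref{prop_cuts}(b), we can fix a small $r_0\le1/2$ such that $E+(0,r_0)v\subset X^\circ$, and such that this set contains a positive-measure set of $p\in S$ with
$$
f^jp+tM^jv\in X^\circ\qquad\mbox{for all }j\ge1,\ |t|\le r_0 .
$$
Pass to a subset $\Omega$ of positive measure on which Proposition~\ref{prop_fill} holds with one value of $n$, and which lies in one cell $C\in\CC_n$.

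Let $E'$ be the set of $z\in E$ for which $z+(0,r_0)v$ meets $\Omega$ in positive length. Then $|E'|>0$. For $z\in E'$ we have $z+(0,r_0)v\subset C$, and $g_C(z+tv)\in S$ for almost every $t\in(-r_0,r_0)$. Put
$$
V_r^+=E'+(0,r)u,\qquad V_r^-=E'+(-r,0)u .
$$
Using (\ref{eq_collar}) again, we get
\begin{equation}\label{eq_twosides}
\ell\bigl(V_r^+\setminus(S\cap C)\bigr)=o(r),\qquad
\ell\bigl(V_r^-\setminus g_C^{-1}S\bigr)=o(r).
\end{equation}

{\em Step 3: it is filled from the opposite face.} By (\ref{eq_xi}), $g_C^{-1}S$ is the disjoint union of the finitely many sets
$$
Q_{C'}=(S\cap C')-\xi(C,C'),\qquad C'\in\CC_n .
$$
The set $Q_C=S\cap C$ misses $V_r^-$, which lies outside $X$. By (\ref{eq_twosides}) there is therefore $C'\ne C$ with
$$
\limsup_{r\to0}\frac{\ell(V_r^-\cap Q_{C'})}{r}>0,\qquad \ell(V_r^+\cap Q_{C'})=o(r).
$$
Write $\xi=\xi(C,C')$, and let $H$ be the hyperplane containing $L+\xi$. Since $V_r^-+ru=V_r^+$, the set
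$$
\{p\in S\cap C'\cap H_r:\ p+ru\notin S\cap C'\}
$$
has measure that is not $o(r)$.

Its points with $p+ru\in C'\setminus S$ have measure $o(r)$, by Proposition~\ref{prop_cuts}(a). For the remaining points, the segment from $p$ to $p+ru$ leaves $C'$ through a facet. A facet that does not lie in $H$ accounts only for measure $O(r^2)$. So $C'$ has a facet in $H$ through which $u$ points outward.

By (T2), the only facets of $C'$ that are parallel to a coordinate hyperplane lie in facets of $X$. As $u$ points inward at $L$, the hyperplane $H$ contains the facet of $X$ opposite to $L$. If $L$ is normal to $e_i$, this says that $e_i^T\xi=\pm1$. Interchanging $C$ and $C'$ changes the sign of $\xi$.
\end{proof}

We now determine when (\ref{eq_match}) can hold throughout a conjugacy class. Put $R_l(T)=\sum_{k=1}^n(e_l^Tz_k)T^{-k}$. The relation becomes
\begin{equation}\label{eq_match2}
\sum_{l=1}^m e_i^TR_l(M)e_l=1 .
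\end{equation}
Each $R_l$ has integer coefficients and only negative powers of $T$. So if $R_i(M)=I$, every eigenvalue of $M$ is a root of the monic integer polynomial $T^n(1-R_i(T))$, and is an algebraic integer.

\begin{proposition}\label{prop_typical}
{\rm (a)} Let $|\det M_0|=1$. Suppose that $M_0$ has an eigenvalue of modulus greater than $1$, and that some eigenvalue of $M_0$ is not an algebraic integer. Then $\ell(X^+)=0$ for $M=GM_0G^{-1}$, for all $G\in GL_m(\R)$ outside a countable union of proper algebraic subsets.

{\rm (b)} With respect to Haar measure on $\{|\det M|=1\}$, we have $\ell(X^+)=0$ for almost every hyperbolic $M$ if $m=2$, and for almost every $M$ if $m\ge3$.
\end{proposition}

\begin{proof}
(a) Failure of (T1) is a proper algebraic condition on $G$. No power $M_0^n$, $n\ge1$, is scalar, so no entry of $GM_0^nG^{-1}$ vanishes identically in $G$. This deals with (T2).

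There are countably many relations (\ref{eq_match2}), each rational in $G$. By Proposition~\ref{prop_match} it suffices to show that none holds for all $G$. Suppose one does. Conjugate $M$ by the diagonal matrix with $t\ne0$ in place $i$ and $1$ elsewhere. This multiplies the terms with $l\ne i$ by $t$ and leaves the term $l=i$ unchanged. Hence $e_i^TR_i(M)e_i=1$ for every conjugate $M$.

This means that $\varphi R_i(M_0)z=1$ for every row vector $\varphi$ and column vector $z$ with $\varphi z=1$. So $R_i(M_0)=I$, and all eigenvalues are algebraic integers, contrary to the hypothesis.

(b) Only countably many characteristic polynomials have all their roots algebraic integers, and the matrices with these polynomials form a null set. Conjugation preserves null sets. So (a) and Fubini's theorem in $(G,M_0)$ give $\ell(X^+)=0$ for almost every $M$ with $E^u\ne0$.

If $E^u=0$, the eigenvalues satisfy $\prod_{j\le k}(1-\lambda_j\lambda_k)=0$. This is a polynomial equation in the entries of $M$. For $m\ge3$, diagonal matrices show that it does not hold identically on either component of $\{|\det M|=1\}$. So it defines a null set.
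\end{proof}

\subsection{The cases for $m=2$}

In the plane the exceptional matrices satisfy an explicit rationality condition.

\begin{proposition}\label{prop_plane}
Let $M=(a,b;c,d)$ be hyperbolic with $|\det M|=1$, and suppose that its trace $\tau$ is not an algebraic integer. If $\ell(X^+)>0$, then $1,a,b$ or $1,c,d$ are linearly dependent over $\Q(\tau)$.
\end{proposition}

\begin{proof}
Suppose both triples are independent. Every power of $M$ has the form $\beta M+\gamma I$ with $\beta,\gamma\in\Q(\tau)$, and $\beta\neq0$ for nonzero powers. So these powers have no zero entry, which gives (T2). Also $bc\ne0$, which gives (T1). Hence (\ref{eq_match2}) holds.

Write $R_l(M)=\beta_lM+\gamma_lI$ with $\beta_l,\gamma_l\in\Q(\tau)$. For $i=1$ the relation reads $\beta_1a+\gamma_1+\beta_2b=1$, so $R_1(M)=I$. For $i=2$ it reads $\beta_1c+\beta_2d+\gamma_2=1$, so $R_2(M)=I$. In either case $\tau$ is an algebraic integer, a contradiction.
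\end{proof}

For example, $\ell(X^+)=0$ for
$$
M=\begin{pmatrix}\sqrt2&\sqrt3\\ \frac56\sqrt6-\sqrt3&\frac52-\sqrt2\end{pmatrix},
$$
which has determinant $1$ and eigenvalues $2$ and $1/2$.

\section{Some remarks}
\label{sec_final}

\subsection{Dependence on the trace}

Let $m=2$, $\det M=1$ and $|\tau|>2$, and suppose $\tau$ is rational or transcendental. Propositions~\ref{prop_open} and~\ref{prop_typical} then give a dichotomy. If $\tau$ is an integer, $\ell(X^+)>0$ on a nonempty open set of matrices of trace $\tau$. Otherwise $\ell(X^+)=0$ for almost all of them. Exceptional matrices do occur for every $\tau$, since $M=(\tau,-1;1,0)$ gives an invertible map.

Every parabolic matrix is a limit of hyperbolic ones with $\ell(X^+)=0$. So the positive measure found in \cite{AFNZ,FA} and in Proposition~\ref{prop_parabolic} never persists on a neighbourhood in $SL_2(\R)$.

\subsection{Cases that are not decided}

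Our necessary and sufficient conditions leave a gap when all eigenvalues are algebraic integers but the characteristic polynomial is not in $\Z[T]$. We do not know whether positive measure can persist on an open part of such a conjugacy class with $E^u\neq0$.

The method of Section~\ref{sec_expanding} needs exponential contraction, so it says nothing about elliptic or parabolic maps. In particular, we do not decide the example $A=1/2$, $\alpha=(\sqrt5-1)/2$ of \cite{ZN}, which lies outside the region of Proposition~\ref{prop_parabolic}.

\end{document}
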